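\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lem*}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem*{rem*}{Remark}
\newtheorem*{ex*}{Examples}
\numberwithin{equation}{thm}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\C}{\mathscr{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QC}{\mathscr{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{D^{\mathrm b}}
\newcommand{\DF}{D^{\mathrm b}_{\mathrm{hol},F}}
\newcommand{\Ovhol}{\mathrm{Ovhol}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
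\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\dT}{({}^\dag T)}
\newcommand{\GT}{\mathbb{R}\underline{\Gamma}^\dag_T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Beilinson's equivalence for $p$-adic cohomology\\ without Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Beilinson's equivalence for every system of overholonomic arithmetic $\mc D$-modules stable under the six operations, with no Frobenius hypothesis, and for all overholonomic modules on a curve. In any dimension, we show that Yoneda's Ext groups in the category of all overholonomic modules are the expected ones as soon as one of the two arguments has a Frobenius structure. On the way, we prove that unipotent nearby cycles exist for all overholonomic modules, and that tensor product with a module with Frobenius structure preserves overholonomicity.
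\end{abstract}

\section*{Introduction}
By a theorem of Beilinson \cite{Be1}, the bounded derived category of holonomic $\mc D$-modules on a complex variety is the category of bounded complexes with holonomic cohomology. For a realizable variety $X$ in characteristic $p$, the corresponding functor is
\begin{equation*}
\mathrm{real}\colon\Db(\Ovhol(X))\longrightarrow\Db_{\mathrm{ovhol}}(X),
\end{equation*}
where $\Ovhol(X)$ is Caro's category of overholonomic modules. Abe and Caro \cite{AC2} proved the equivalence $\Db(\Hol_F(X))\cong\DF(X)$ for the thick subcategory $\Hol_F(X)$ generated by modules admitting a Frobenius structure. This is the starting point of the theory for schemes and stacks in \cite{Ab1}.

Frobenius enters their proof twice. It gives access to Kedlaya's semistable reduction theorem, from which the nearby cycles are obtained, and it ensures that tensor products are overholonomic. Later work on nearby cycles \cite{Ab2} keeps this hypothesis. It excludes objects as simple as the Kummer isocrystal $t^a$ with $a$ irrational, and with them the six functor formalisms with non-Liouville exponents constructed by Caro \cite{Ca6}.

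We call \emph{system} a collection of triangulated subcategories $\C(X)\subset\Db_{\mathrm{ovhol}}(X)$ stable under truncation, push-forward, pull-back and duality, and we write $\C^\heartsuit(X)$ for the heart. We prove the following, as three cases of Theorem \ref{main}.
\begin{enumerate}
\item[(A)] \emph{For every system $\C$ stable under tensor product, $\Db(\C^\heartsuit(X))\to\C(X)$ is an equivalence.}
\item[(B)] \emph{Let $M,N\in\Ovhol(X)$. If one of them is in $\Hol_F(X)$, then for all $n$}
\[\Ext^n_{\Ovhol(X)}(M,N)\xrightarrow{\ \sim\ }\Hom_{\Db_{\mathrm{ovhol}}(X)}(M,N[n]).\]
\item[(C)] \emph{If $\dim X\le1$, then $\Db(\Ovhol(X))\to\Db_{\mathrm{ovhol}}(X)$ is an equivalence.}
\end{enumerate}
The theorem of \cite{AC2} is (A) for $\C=\DF$. Every family of overholonomic complexes stable under the six operations generates a system to which (A) applies. Statements (B) and (C) concern the whole category $\Ovhol(X)$, where there is no internal tensor product. We do not settle whether $\mathrm{real}$ is an equivalence on this whole category when $\dim X\ge2$.

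The two uses of Frobenius are replaced by two finiteness theorems. The first is the key lemma of \cite{Be2}, \cite[2.4]{AC2} for an arbitrary overholonomic module. We use neither $b$-functions nor semistable reduction. We cut the variety and project it to a line, in the spirit of \cite{De}, and then count solutions of a differential equation over the Robba ring.

The second says that the tensor product of an object of $\DF(X)$ with any overholonomic complex is overholonomic. This was known when both factors have a Frobenius structure \cite{CT}, \cite{Ca4}, and inside the categories of \cite{Ca6}. Here nothing is known about the monodromy of the second factor. We show instead that the boundary terms of the product represent a functor which can be computed, and we deduce coherence by a compactness argument modeled on Kiehl's \cite{Ki}.

As in \cite{Be1}, the equivalence is proved by effacing Ext classes. To keep one argument free of any hypothesis, we replace Beilinson's generic argument by a variant of Nori's construction on the affine line \cite{No}.

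The main theorem is proved in \S1, using the nearby cycle theorem of \S2. The theorem on tensor products, which is needed only for (B), is proved in \S3.
\bigskip

Throughout, $\mc V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field $k$ and fraction field $K$. When we speak of Frobenius structures, we fix an automorphism of $\mc V$ lifting a power of the Frobenius of $k$. Varieties are reduced and \emph{realizable}, that is, they admit an immersion into a proper smooth formal $\mc V$-scheme. As in \cite{AC2}, ``overholonomic'' means ``overholonomic after any base change''.

\section{Systems of overholonomic complexes}

\begin{para}\label{facts}
We put $D(X):=\Db_{\mathrm{ovhol}}(X/K)$. Objects of its heart $\Ovhol(X)$ are called modules, and $\HH^n$ denotes cohomology for the t-structure. We use the following facts, which do not require Frobenius structures; see \cite{Ca1}, \cite{Ca3}, \cite[\S5]{Ab3}, \cite[\S1]{AC1} and \cite[\S1]{AC2}.
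\begin{enumerate}
\item[(a)] There are functors $f_+,f_!,f^+,f^!,\DD$, with the usual adjunctions, base change isomorphisms and localization triangles. For a closed immersion $i\colon Z\to X$, the functor $i_+$ identifies $D(Z)$ with the complexes supported on $Z$.
\item[(b)] The functor $\DD$ is t-exact. If $f$ is smooth of relative dimension $d$, then $f^+[d]\cong f^![-d]$ is t-exact. If $f$ is affine, then $f_+$ is right t-exact. If $f$ is affine and quasi-finite, then $f_+$ and $f_!$ are t-exact. In particular, if $Z$ is defined by one equation, then $i^!$ has amplitude in $[0,1]$ and $i^+$ has amplitude in $[-1,0]$.
\item[(c)] A module has finite length. On a dense smooth open subset of its support it is an \emph{isocrystal}, that is, the module attached to an overconvergent isocrystal. A quotient of an isocrystal is an isocrystal. On isocrystals, $\DD$ is the usual dual, and $f^!$ is the usual pull-back up to shift.
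\end{enumerate}

Let $X\hookrightarrow\mc P$ be an immersion into a proper smooth formal scheme. Then $D(X)$ is a full subcategory of Berthelot's category
\[\QC(\mc P):=\underrightarrow{LD}{}^{\mathrm b}_{\Q,\mathrm{qc}}(\widehat{\mc D}^{(\bullet)}_{\mc P}).\]
We write $\otimes$ for the completed derived tensor product over $\OO_{\mc P}$ in $\QC(\mc P)$, and we put $E\tot F:=E\otimes F[-\dim\mc P]$. The product $\tot$ commutes with $f^!$ and satisfies the projection formula $f_+(E\tot f^!F)\cong f_+E\tot F$ (see \cite{Ca4}). Hence the condition $E\tot F\in D(X)$ does not depend on $\mc P$. We put $E\boxtimes F:=\mathrm{pr}_1^!E\tot\mathrm{pr}_2^!F$.
\end{para}

\begin{para}\label{systems}
A \emph{system} $\C$ consists of a strictly full triangulated subcategory $\C(X)\subset D(X)$ for each variety $X$, such that $K\in\C(\operatorname{Spec}k)$ and the collection is stable under $\HH^n$, $f_+$, $f^!$ and $\DD$. The heart $\C^\heartsuit(X)$ is closed under kernels, cokernels and extensions in $\Ovhol(X)$.

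We say that a system $\mathscr A\subset\C$ \emph{acts on} $\C$ if $\mathscr A(X)\tot\C(X)\subset\C(X)$ for all $X$. Thus $\C$ is stable under the six operations exactly when it acts on itself. For instance, $D$ is a system, and $\DF$ is a system acting on itself \cite[1.1.3]{Ab1}.

\begin{lem*}
Let $\mathscr G$ be a family of overholonomic complexes containing $K$ and stable under $\DD$ and $\boxtimes$. Then the smallest system containing $\mathscr G$ acts on itself.
\end{lem*}
\begin{proof}
Let $\C$ be a system and $\mathscr G'\subset\C$ a family stable under $\DD$. We claim that the $F\in\C$ such that $F\boxtimes G\in\C$ for all $G\in\mathscr G'$ form a system.

The product $\boxtimes$ commutes with $f_+$, $f^!$ and $\DD$, and it is t-exact on coherent complexes on formal schemes (\cite[1.3.3]{AC1}, \cite{Ca7}). So only stability under $\HH^a$ has to be checked. After pushing forward, we may assume that $F$ and $G$ are complexes on proper smooth formal schemes. Then $\HH^aF\boxtimes\HH^bG$ is a direct factor of $\HH^{a+b}(F\boxtimes G)$, so it lies in $\C^\heartsuit$, being the kernel of a projector. Hence $\HH^aF\boxtimes G\in\C$, and the claim follows.

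Now let $\C$ be generated by $\mathscr G$. The claim for $\mathscr G'=\mathscr G$ gives $\C\boxtimes\mathscr G\subset\C$. The claim for $\mathscr G'=\C$ then gives $\C\boxtimes\C\subset\C$. We conclude by restricting to the diagonal.
\end{proof}
\end{para}

\begin{para}\label{good}
Fix a system $\C$. By \cite[Appendix]{Be1}, there is a t-exact functor $\mathrm{real}\colon\Db(\C^\heartsuit(X))\to\C(X)$ which is the identity on the heart.

We say that $M\in\C^\heartsuit(X)$ is \emph{good} if, for all $N\in\C^\heartsuit(X)$ and $n\ge1$, every morphism $M\to N[n]$ of $D(X)$ is killed by some monomorphism $N\to N'$ of $\C^\heartsuit(X)$. The condition always holds for $n=1$. Goodness passes to direct factors.

\begin{lem*}
\textup{(i)} If $M$ is good, then $\Ext^n_{\C^\heartsuit(X)}(M,N)\to\Hom_{D(X)}(M,N[n])$ is bijective for all $n$ and all $N\in\C^\heartsuit(X)$.

\textup{(ii)} Let $0\to M'\to M\to M''\to0$ be exact in $\C^\heartsuit(X)$, with $M'$ good. Then $M$ is good if and only if $M''$ is good.
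\end{lem*}
\begin{proof}
(i) Both sides are $\delta$-functors in $N$, they agree in degree $0$, and every class of positive degree on either side is killed by a monomorphism $N\to N'$. The assertion follows by induction on $n$ from the long exact sequences of $0\to N\to N'\to N'/N\to0$.

(ii) Suppose that $M''$ is good, and let $e\colon M\to N[n]$. After enlarging $N$, the restriction of $e$ to $M'$ is zero. Then $e$ comes from $M''$ and can be killed. Suppose that $M$ is good, and let $e\colon M''\to N[n]$ with $n\ge2$. After enlarging $N$, its pull-back to $M$ is zero. Then $e$ comes from a morphism $M'\to N[n-1]$, which can be killed.
\end{proof}
\end{para}

\begin{para}\label{adm}
Let $L\colon\C(Y)\to\C(X)$ be a t-exact triangulated functor with a right adjoint $R$. Then $R$ is left t-exact. We call $L$ \emph{admissible} if every $N\in\C^\heartsuit(X)$ admits a monomorphism $N\to N'$ such that $RN\to RN'$ factors through an object of $\C^\heartsuit(Y)$.

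This holds if $R$ is t-exact. If $R$ has amplitude in $[0,1]$, it suffices that $\HH^1RN\to\HH^1RN'$ be zero, for then $RN\to RN'$ factors through $\HH^0RN'$.

\begin{lem*}
Admissible functors send good modules to good modules, and they are stable under composition.
\end{lem*}
\begin{proof}
Let $RN\to N_0\to RN'$ be a factorization as above, and let $N_0\to N_1$ be any monomorphism of $\C^\heartsuit(Y)$. Let $N''$ be the push-out of $N'\leftarrow LN_0\to LN_1$. Since $L$ is t-exact, $N\to N''$ is a monomorphism. Moreover, $RN\to RN''$ factors as
\[RN\to N_0\to N_1\to RN''.\]

Let $M$ be good, and let $e\colon LM\to N[n]$. Choose $N_0\to N_1$ killing the composite $M\to RN[n]\to N_0[n]$. Then $N\to N''$ kills $e$.

Let $L'$ be an admissible functor with values in $\C(Y)$ and with right adjoint $R'$. Choose $N_0\to N_1$ so that $R'N_0\to R'N_1$ factors through the heart. Then so does $R'RN\to R'RN''$, and $LL'$ is admissible.
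\end{proof}
\end{para}

\begin{prop}\label{admprop}
For any system $\C$, the following functors are admissible:
\begin{enumerate}
\item[\textup{(i)}] $j_!$ and $j^+$, for an affine \'etale morphism $j$;
\item[\textup{(ii)}] $i_+$, for a closed immersion $i\colon Z\to X$;
\item[\textup{(iii)}] $q^+[1]$, for the projection $q\colon\mb A^1_Y\to Y$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The right adjoints $j^!$ and $j_+$ are t-exact.

(ii) First suppose that $Z=f^{-1}(0)$ for a function $f$. Let $j$ be the complementary open immersion, let $N\in\C^\heartsuit(X)$, and put $E:=j^+N$. Then $i_+\HH^1i^!N=\coker(N\to j_+E)$.

By Theorem \ref{key}, there is a monomorphism $E\to E_m$, where $E_m$ is a successive extension of copies of $E$, such that the image of $j_+E$ in $j_+E_m$ is contained in the image of $j_!E_m$. Note that $E_m\in\C^\heartsuit$. Let $N'$ be the push-out of $N\leftarrow j_!E\to j_!E_m$. Then $N\to N'$ is a monomorphism and $j^+N'=E_m$. The image of $N'$ in $j_+E_m$ contains that of $j_+E$. Thus $\HH^1i^!N\to\HH^1i^!N'$ is zero, and $i_+$ is admissible.

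By composition, (ii) holds when $X$ is affine. In general, take a finite affine open cover $j_a\colon X_a\to X$, and let $i_a$, $j'_a$ be the base changes of $i$, $j_a$. Choose monomorphisms $j_a^+N\to N_a$ suited to $i_a$. The morphisms $j_a$ are affine, so $N\to N':=\bigoplus_aj_{a+}N_a$ is a monomorphism of modules. Since $i^!j_{a+}\cong j'_{a+}i_a^!$ and $j'_{a+}$ is t-exact, $i^!N\to i^!N'$ factors through the heart.

(iii) Put $L=q^+[1]$ and $R=q_+[-1]$. The amplitude of $R$ is in $[0,1]$. Let $N\in\C^\heartsuit(\mb A^1_Y)$. Since $N$ has finite length, there is a closed point $c\in\mb A^1$ such that no constituent of $N$ is supported on $c\times Y$. Let $\sigma$ be the immersion of $c\times Y$ and $j$ that of its complement. Then $N_!:=j_!j^+N\to N$ is surjective, and hence so is $\HH^1RN_!\to\HH^1RN$.

We claim that $F:=\HH^0RN_!$ is zero. If not, after shrinking $Y$ we may assume that $F$ is a nonzero isocrystal on a smooth connected closed subvariety $S\subset Y$. The adjoint morphism $LF\to N_!$ is nonzero, and its image $I$ is an isocrystal of positive rank on $\mb A^1_S$. So $\HH^{-1}\sigma^+I\ne0$. But $\HH^{-1}\sigma^+$ is left exact and $\sigma^+N_!=0$, a contradiction.

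Thus $LRN_!$ is concentrated in degree $1$. The cone $\widetilde N$ of the counit $LRN_!\to N_!$ is therefore a module containing $N_!$. The counit becomes a split epimorphism after applying $R$, so $RN_!\to R\widetilde N$ is zero. Let $N'$ be the push-out of $N\leftarrow N_!\to\widetilde N$. Then $N\to N'$ is a monomorphism. It induces zero on $\HH^1R$, because its composite with the surjection $\HH^1RN_!\to\HH^1RN$ is zero.
\end{proof}

\begin{para}\label{main}
We come to the main theorem.

\begin{thm*}
Let $\C$ be a system, $X$ a variety, and $M,N\in\Db(\C^\heartsuit(X))$. Assume that the cohomology modules of one of these two complexes
\begin{enumerate}
\item[\textup{(a)}] belong to a system $\mathscr A$ acting on $\C$, or
\item[\textup{(b)}] have supports of dimension at most $1$.
\end{enumerate}
Then
$\Hom_{\Db(\C^\heartsuit(X))}(M,N)\to\Hom_{D(X)}(\mathrm{real}\,M,\mathrm{real}\,N)$
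is bijective.
\end{thm*}
\begin{proof}
By d\'evissage, we may assume that $M$ and $N$ are shifts of modules. By duality, we may assume that the hypothesis is on $M$. By Lemma \ref{good}, it then suffices to prove that a module satisfying (a) or (b) is good.
\medskip

\noindent\textbf{1)} Suppose that $M$ is an isocrystal on a nonempty affine open subset $V\subset\mb A^d$. Put $T=\mb P^d\setminus V$, $\OO'=\OO_{\widehat{\mb P}^d}\dT_\Q$ and $\mc D'=\mc D^\dag_{\widehat{\mb P}^d}\dT_\Q$. Then $D(V)$ is a full subcategory of $\Db_{\mathrm{coh}}(\mc D')$, with the induced t-structure, and $M$ is locally projective of finite rank over $\OO'$. The endofunctor $M\otimes_{\OO'}-$ of $\Db_{\mathrm{coh}}(\mc D')$ is t-exact, and so is its right adjoint $M^\vee\otimes_{\OO'}-$.

In case (a), both functors preserve $\C(V)$, because $M$ and $M^\vee\cong\DD M$ are in $\mathscr A(V)$. So $M\otimes_{\OO'}-$ is admissible. Now $K\in\C^\heartsuit(\operatorname{Spec}k)$ is good, and $\OO'$ is obtained from it by the functors of Proposition \ref{admprop} (iii) and (i). By Lemma \ref{adm}, $\OO'$ is good, and so is $M=M\otimes_{\OO'}\OO'$.

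In case (b), we may assume $d=1$. For a module $N$ we have
\[\Hom(M,N[n])=\Hom_{\mc D'}(\OO',M^\vee\otimes_{\OO'}N[n]).\]
The module $\OO'$ has the free resolution $\mc D'\xrightarrow{\cdot\partial}\mc D'$, and coherent $\mc D'$-modules have no higher cohomology \cite{Hu}. So this group vanishes for $n\ge2$, and $M$ is good.
\medskip

\noindent\textbf{2)} For the general case, we use induction on the dimension of the support of $M$. By Proposition \ref{admprop} (ii), we may assume that the support is $X$.

Since $k$ is perfect, there is a dense affine open $j\colon U\to X$ with the following property. Each connected component $U'$ of $U$ admits a finite \'etale morphism $\pi$ onto an affine open subset of an affine space, and $\pi_+(M|_{U'})$ is an isocrystal. This isocrystal again satisfies (a) or (b), so it is good by 1). Since $M|_{U'}$ is a direct factor of $\pi^+\pi_+(M|_{U'})$, Proposition \ref{admprop} (i) shows that $j^+M$ and $j_!j^+M$ are good.

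The kernel and cokernel of $j_!j^+M\to M$ satisfy the same hypothesis as $M$, and their supports have smaller dimension. They are good by induction. Applying Lemma \ref{good} (ii) twice, we find that $M$ is good.
\end{proof}
\end{para}

\begin{cor}
Statements \textup{(A)}, \textup{(B)} and \textup{(C)} of the introduction hold.
\end{cor}
\begin{proof}
For (A), use case (a) with $\mathscr A=\C$. For (C), use case (b) with $\C=D$. In both cases $\mathrm{real}$ is fully faithful. Its essential image is then triangulated and contains the heart, so it is an equivalence. For (B), use case (a) with $\C=D$ and $\mathscr A=\DF$, which acts on $D$ by Theorem \ref{tensor}.
\end{proof}

\begin{ex*}
(i) Let $\Sigma\subset\mb Z_p/\mb Z$ be a subgroup consisting of non-Liouville numbers. Caro's complexes with quasi-$\Sigma$-unipotent monodromy are overholonomic and stable under the six operations \cite{Ca6}. By Lemma \ref{systems}, (A) applies to the system they generate. This system contains $\DF$. If $a\in\Sigma$ is irrational, it also contains the Kummer isocrystal $t^a$. The latter is not in $\Hol_F(\mb G_m)$, since it is simple and isomorphic to none of its Frobenius pull-backs.

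(ii) The complexes $F$ such that $F\boxtimes E$ is overholonomic for every overholonomic $E$ form a system, by the proof of Lemma \ref{systems}. It acts on itself and on $D$, and it contains $\DF$ by Theorem \ref{tensor}. So (A) applies to it, and it can replace $\DF$ in (B).

(iii) Statement (C) is not a case of (A). For almost all $a\in\mb Z_p$, the group $\mb Z_p\cap(\Q+\Q a)$ contains no Liouville number. Given a Liouville number $c$, choose $a$ so that both $a$ and $a+c$ have this property. Then $t^{-a}$ and $t^{a+c}$ are overholonomic, while their product $t^c$ has infinite dimensional cohomology on $\mb G_m$.
\end{ex*}

\begin{rem*}
Step 2) of the proof applies to all modules. So $\mathrm{real}$ is an equivalence on $\Ovhol(X)$ for all $X$ of dimension at most $d$ if and only if every overholonomic isocrystal on an affine open subset of $\mb A^e$, $e\le d$, is good for $\C=D$. This is the assertion which remains open for $d\ge2$.
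\end{rem*}

\section{Unipotent nearby cycles of overholonomic modules}

\begin{para}
Let $t$ be the coordinate of $\mb G_m$. Following \cite{Be2} and \cite[2.3]{AC2}, consider the overconvergent isocrystal $\mc I_m:=(\OO[s]/s^m)\,t^s$ on $\mb G_m$, where $t\partial_t\,t^s=s\,t^s$.

Let $f$ be a function on a variety $X$, let $Z=f^{-1}(0)$, and let $j\colon Y\to X$ be the complement of $Z$. For $E\in D(Y)$, put $E_m:=E\tot(f|_Y)^!\mc I_m[1]$. Then $E_1=E$, and there are distinguished triangles
\begin{equation}\label{logseq}
E_a\xrightarrow{s^b}E_{a+b}\to E_b\xrightarrow{+1}.
\end{equation}
Hence $E_m$ is overholonomic, and $E\mapsto E_m$ is t-exact.

We begin with the case $X=\mb A^1$, $f=t$. Let $\delta$ be the simple module supported at $0$. The idea of describing morphisms to $\delta$ by solutions in the Robba ring comes from Crew \cite{Cr}.
\end{para}

\begin{lem}\label{curve}
Let $E\in\Ovhol(\mb G_m)$ have generic rank $r$. Then $\dim_K\Hom(j_+E_m,\delta)\le r$ for all $m$.
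\end{lem}
\begin{proof}
Choose $h\in\mc V[t]$ with $h(0)=1$ such that $E$ is an isocrystal where $th\ne0$. Let $\mc U=\{h\ne0\}\subset\widehat{\mb A}^1$ and $B=\Gamma(\mc U,\OO({}^\dag0)_\Q)$. The ring $B$ embeds in the Robba ring $\mc R$, and $K[t,1/th]$ is dense in $B$. The $B$-module $\mathsf E_m:=\Gamma(\mc U,j_+E_m)$ is projective of rank $rm$. The space $\Gamma(\mc U,\delta)$ consists of the polar parts $\sum_{n<0}a_nt^n$ of elements of $\mc R$.

A morphism $j_+E_m\to\delta$ is determined by the induced map $\phi\colon\mathsf E_m\to\Gamma(\mc U,\delta)$. Both spaces are countable inductive limits of Banach spaces, and both are finitely generated over $\Gamma(\mc U,\mc D^\dag_{\mc U,\Q})$. By the open mapping theorem \cite[8.8]{Sc}, their topologies are the quotient topologies defined by finite sets of generators. So $\phi$ is continuous, and so is $\lambda:=\res\circ\,\phi$. Put
\[\widetilde\phi(e):=\sum_{n\in\mb Z}\lambda(t^{-n-1}e)\,t^n\qquad(e\in\mathsf E_m).\]
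The polar part of this series is $\phi(e)$. By continuity, $|\lambda(t^{-n-1}e)|\rho^n$ is bounded for $n\ge0$, for every $\rho<1$. Hence $\widetilde\phi(e)\in\mc R$.

The map $\widetilde\phi$ is $K[t]$-linear, hence $K[t,1/th]$-linear. It commutes with $\partial_t$ because $\lambda\circ\partial_t=0$. For fixed $e$, the continuous functionals $b\mapsto\lambda(be)$ and $b\mapsto\res(b\,\widetilde\phi(e))$ agree on a dense subring of $B$. So $\widetilde\phi$ is $B$-linear. We obtain injections
\[\Hom(j_+E_m,\delta)\hookrightarrow\Hom_\nabla(\mathsf E_1\otimes\mc I_m,\mc R)\hookrightarrow\Hom_\nabla(\mathsf E_1,\mc R[\log t]),\]
since $\mc R\otimes\mc I_m^\vee$ is the module of polynomials in $\log t$ of degree less than $m$. The fraction field of $\mc R[\log t]$ has field of constants $K$. Therefore the last space has dimension at most $r$.
\end{proof}

\begin{thm}\label{key}
Let $f$ be a function on $X$ and $E\in\Ovhol(Y)$. There is an integer $m_0$ such that $s^{m_0}$ kills $Q_m:=\coker(j_!E_m\to j_+E_m)$ for all $m$. In particular, for $m>m_0$, the image of $s^{m-1}\colon j_+E\to j_+E_m$ is contained in the image of $j_!E_m$.
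\end{thm}
\begin{proof}
By (\ref{logseq}), the sequences $Q_a\xrightarrow{s^b}Q_{a+b}\to Q_b\to0$ are exact. The kernels of $s^m\colon Q_1\to Q_{m+1}$ increase with $m$, so they are constant for $m\ge m_0$, say. Hence $\ker(Q_{m+1}\to Q_m)$ is isomorphic to a fixed module $G$ for $m\ge m_0$. If $G=0$, then $Q_m\cong Q_{m_0}$ for $m\ge m_0$, and we are done. Suppose that $G\ne0$.
\medskip

\noindent\textbf{1)} The construction commutes with restriction to open subsets. So we may assume that $X$ is affine, that $G$ is a nonzero isocrystal on a smooth connected closed subvariety $S\subset Z$ of dimension $d$, and that there is a morphism $g\colon X\to\mb A^d$ whose restriction to $S$ is \'etale. Let $u\colon X'\to X$ be the fiber of $g$ over a closed point of $g(S)$, and put
\[\Theta:=(fu)_+u^![d]\colon D(X)\to D(\mb A^1).\]
Since $X'$ is affine and is cut out by $d$ equations, $\Theta$ is right t-exact. Since $X'\cap S$ is finite and nonempty, $\Theta(G)$ is a nonzero module, placed in degree $0$.

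It follows that $\Theta(\ker(Q_m\to Q_{m_0}))$ is a module of length at least $m-m_0$. The long exact sequence gives
\[\operatorname{length}\HH^0\Theta(Q_m)\ \ge\ m-m_0-\operatorname{length}\HH^{-1}\Theta(Q_{m_0}).\]

\noindent\textbf{2)} Let $\Theta^\circ\colon D(Y)\to D(\mb G_m)$ be the analogous functor over $\mb G_m$, and put $E':=\HH^0\Theta^\circ(E)$. Base change and the projection formula give $\Theta(j_+E_m)\cong j_+(\Theta^\circ E)_m$. Hence $\HH^0\Theta(j_+E_m)\cong j_+E'_m$.

By right exactness, $\HH^0\Theta(Q_m)$ is a quotient of $j_+E'_m$. It is supported at $0$, so it is a direct sum of copies of $\delta$. By Lemma \ref{curve}, its length is at most the generic rank of $E'$. This contradicts 1) for large $m$.
\end{proof}

\begin{rem*}
By duality, the kernels of $j_!E_m\to j_+E_m$ are also killed by a fixed power of $s$. Thus the key lemma \cite[2.4]{AC2} holds for every overholonomic module. The construction of the exact functors $\Psi_f$, $\Xi_f$, $\Phi_f$ in \cite[2.5]{AC2} therefore applies to all overholonomic modules, and these functors preserve every system.
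\end{rem*}

\section{Tensor product with modules admitting a Frobenius structure}

\begin{para}\label{setup}
Until Theorem \ref{tensor}, $\mc X$ is a smooth affine formal scheme with coordinates $t_1,\dots,t_d$, and $T$ is the divisor $t_1\cdots t_r=0$. We put $\QC=\QC(\mc X)$, and we refer to \cite[\S\S3--4]{Ber} and \cite{Ca5} for its basic properties. Let
\[\Lambda_m=\Gamma(\mc X,\widehat{\mc D}^{(m)}_{\mc X}),\qquad
\Lambda'_m=\Gamma(\mc X,\widehat{\mc B}^{(m)}_{\mc X}(T)\hot\widehat{\mc D}^{(m)}_{\mc X}).\]
These rings are noetherian, $p$-adically complete and $p$-torsion free. The rings $\Lambda_m$ and $\Lambda_m\otimes_{\mc V}k$ have finite global dimension.

Taking global sections, we view an object $H$ of $\QC$ as an inductive system of bounded, derived $p$-complete complexes $H^{(m)}$ of $\Lambda_m$-modules. We have the triangle $\GT H\to H\to H\dT$, where $\GT H=\GT\OO\otimes H$, and where $H\dT$ is obtained by completed extension of scalars to $\Lambda'_\bullet$.

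A bounded complete complex $L$ over $\Lambda_m$ defines the object $\Ind L:=(\Lambda_{m'}\hot^{\mb L}_{\Lambda_m}L)_{m'\ge m}$. By the description of morphisms in $\QC$ \cite[1.1]{Ca5},
\begin{equation}\label{ind}
\Hom_\QC(\Ind L,H)=\varinjlim_{m'}\Hom_{D(\Lambda_m)}(L,H^{(m')})\otimes\Q.
\end{equation}
The same holds for $\Lambda'_\bullet$. The coherent objects of $\QC$ are the $\Ind L$ with $L$ perfect. They form a thick subcategory, equivalent to $\Db_{\mathrm{coh}}(\mc D^\dag_{\mc X,\Q})$.

Put $\mathrm h(H):=\varinjlim_mH^{-d}(\omega_{\mc X}\otimes^{\mb L}_{\Lambda_m}H^{(m)})\otimes\Q$. For perfect $L$, we have $\mb R\Hom(L,-)=\mb R\Hom(L,\Lambda_m)\otimes^{\mb L}-$. So (\ref{ind}) gives $\Hom(E,H)=\mathrm h(\DD E\otimes H)$ for coherent $E$. Consequently, if $E$ and $W\otimes\DD E$ are coherent, then, naturally in $H\in\QC$,
\begin{equation}\label{rep}
\Hom_\QC(E,W\otimes H)\cong\Hom_\QC\bigl(\DD(W\otimes\DD E),H\bigr).
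\end{equation}
\end{para}

\begin{lem}\label{compact}
Let $J\in\QC$. Assume that $J\dT$ is coherent over $\Lambda'_\bullet$, and that $\Hom(J,\GT H)=0$ for all $H\in\QC$. Then $J$ is coherent.
\end{lem}
\begin{proof}
By the second hypothesis, $\Hom(J,H)=\Hom_{\Lambda'_\bullet}(J\dT,H\dT)$ for all $H$. By the first, $J\dT$ is induced from a bounded above complex $P$ of finite free $\Lambda'_m$-modules, for any large $m$.

Represent $J^{(m)}$ by a bounded complex $L$ of topologically free modules $L^i=\widehat\bigoplus_\nu\Lambda_me_{i,\nu}$. This is possible because $\Lambda_m\otimes_{\mc V}k$ has finite global dimension. For large $m$, formula (\ref{ind}) shows that $\mathrm{id}_J$ is given, up to a power of $p$, by a morphism of complexes $\xi\colon P\to\Lambda'_m\hot L$.
\medskip

\noindent\textbf{1)} We construct a subcomplex $L'\subset L$ such that $\xi$ factors through $\Lambda'_m\hot L'$, and
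\[L'^i=\widehat\bigoplus_\nu\Lambda_m\,p^{n_{i,\nu}}e_{i,\nu},\]
where $\nu$ runs over a countable subset and $n_{i,\nu}\to\infty$ for each $i$.

Any sequence tending to $0$ in a topologically free module lies in a submodule of this shape. Indeed, let $v_\nu$ be the least $p$-adic order of the $\nu$-th coordinates of its terms. Then $v_\nu\to\infty$, and the exponents $\lfloor v_\nu/2\rfloor$ will do. We apply this by increasing induction on $i$, to the finitely many images under $\xi$ of a basis of $P^i$ and to the differentials of the basis of $L'^{i-1}$. This gives $L'$. Thus $\mathrm{id}_J$ factors as $J\to\Ind L'\to\Ind L\to J$.
\medskip

\noindent\textbf{2)} The composite $\varepsilon\colon\Ind L\to J\to\Ind L'\to\Ind L$ is an idempotent with image $J$. By (\ref{ind}), after extending scalars to a higher level, again denoted by $m$, we can write $\varepsilon=p^{-a}e$. Here $e$ is an endomorphism of the complex $L$ which factors through $L'$, and $e^2=p^ae$ in $D(\Lambda_m)$.

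For each $n$, the image of $L'^i$ in $L^i/p^n$ is finitely generated. Put $C=H^i(L)$. Since $C/p^nC$ embeds in $H^i(L/p^n)$, the image of $eC$ in $C/p^nC$ is finitely generated. Taking $n=a+1$, we find a finitely generated $F\subset eC$ with $eC\subset F+p^{a+1}C$. Applying $e$, we get
\[e^2C=eF+p\,e^2C.\]
The module $e^2C/eF$ is derived $p$-complete and $p$-divisible, hence zero. So $e^2$ acts on each $H^i(L)$ through a finitely generated module.

By the truncation triangles, $e$ is nilpotent in the Verdier quotient $\Db(\Lambda_m)/\Db_{\mathrm{coh}}(\Lambda_m)$. Hence some power of $e$ factors through a perfect complex. Since $\varepsilon$ is idempotent, it factors through a coherent object, and $J$ is a direct factor of this object.
\end{proof}

\begin{para}\label{log}
Let $\QC^\sharp$ be the analogue of $\QC$ for differential operators with logarithmic poles along $t_1\cdots t_r=0$ (see \cite{Ca5}). The forgetful functor $\QC\to\QC^\sharp$, which we omit from the notation, commutes with $\otimes$. For $P,H\in\QC$ with $P=P\dT$, we have
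\begin{equation}\label{logff}
\Hom_\QC(P,H)\xrightarrow{\sim}\Hom_{\QC^\sharp}(P,H).
\end{equation}
Indeed, on bounded above complexes, the forgetful functor has a left adjoint $\alpha_!$, the completed extension of scalars. The projection formula \cite[\S3]{Ca2} gives $\alpha_!P\cong\alpha_!\OO\otimes P$. The cone of $\alpha_!\OO\to\OO$ is coherent and supported on $T$, so it is killed by $\dT$. Hence the counit $\alpha_!P\to P$ is an isomorphism.

By a \emph{log-isocrystal} we mean a locally projective $\OO_{\mc X,\Q}$-module of finite rank with a convergent logarithmic connection whose residues are nilpotent. A log-isocrystal $\mc G$ defines a dualizable object of $\QC^\sharp$, with dual $\mc G^\vee$. Its localization $\mc G\dT$ is an overconvergent isocrystal, and is an object of $\QC$.

For $\emptyset\ne I\subset\{1,\dots,r\}$, let $\iota_I\colon\mc X_I\to\mc X$ be the closed immersion defined by the $t_i$ with $i\in I$. Let $T^I$ denote the divisor defined by the product of the $t_i$ with $i\le r$, $i\notin I$, on $\mc X$ or on $\mc X_I$.

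\begin{lem*}
Let $\mc G$ be a log-isocrystal. Then $\mc G\otimes\GT\OO$ lies in the triangulated subcategory of $\QC^\sharp$ generated by the objects $\iota_{I+}(\mc W({}^\dag T^I))$, where $I\ne\emptyset$ and $\mc W$ is a log-isocrystal on $(\mc X_I,T^I)$.
\end{lem*}
\begin{proof}
Stratifying $T$, we see that $\GT\OO$ is a successive extension of shifts of the $\delta_I({}^\dag T^I)$, where $\delta_I=\iota_{I+}\OO_{\mc X_I}$. Fix $I$.

The coordinates identify the tube of the special fiber of $\mc X_I$ with the product of $\mc X_{I,K}$ and the open unit polydisc in the variables $t_i$, $i\in I$. On this tube, a convergent logarithmic connection with nilpotent residues is unipotent; see \cite[3.6.2]{Ke1}, corrected in \cite[Appendix A]{Ke2}, and \cite[\S2]{Sh}. That is, $\mc G$ has there a finite filtration by logarithmic subconnections, whose graded pieces are pull-backs of locally free modules $\mc W$ with logarithmic connection on $\mc X_{I,K}$. These are subquotients of $\mc G|_{\mc X_I}$, so they are log-isocrystals.

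On $\delta_I^{(m)}$, multiplication by $t_i^n$ for $i\in I$ is divisible by $\lfloor n/p^m\rfloor!$. Hence the analytic functions on the tube act on the Banach spaces $\delta^{(m)}_{I,\Q}$, compatibly with derivations and with the transition maps. The filtration of $\mc G$ on the tube therefore induces a filtration of $\mc G\otimes\delta^{(m)}_{I,\Q}$ by closed subspaces, with graded pieces $\mc W\otimes_{\OO_{\mc X_I}}\delta^{(m)}_{I,\Q}$. These subspaces are stable under logarithmic derivations, and hence, by continuity, under the completed logarithmic operators of level $m$.

Taking induced lattices, we get distinguished triangles in $\QC^\sharp$; the choice of lattices does not matter there. After applying $({}^\dag T^I)$, the graded pieces become $\iota_{I+}(\mc W({}^\dag T^I))$.
\end{proof}
\end{para}

The case $E=\OO$ of the next proposition is due to Caro and Tsuzuki \cite{CT}.

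\begin{prop}\label{local}
Let $\mc G$ be a log-isocrystal and $E$ an overholonomic complex on $\mc X$. Then $P:=\mc G\dT\otimes E$ is overholonomic.
\end{prop}
\begin{proof}
We use induction on $r$, allowing $\mc X$ and the base ring to vary. We may assume that $E=E\dT$.
\medskip

\noindent\textbf{1)} Call a functor on $\QC$ \emph{representable} if it is isomorphic to $\Hom(A,-)$ with $A$ overholonomic and supported on $T$. We show that $H\mapsto\Hom(P,\GT H)$ is representable. This is trivial if $r=0$.

For $W\in\QC^\sharp$, put $\Theta_W(H):=\Hom_{\QC^\sharp}(E,W\otimes H)$. By (\ref{logff}),
\[\Hom_\QC(P,\GT H)=\Hom_{\QC^\sharp}(\mc G\otimes E,\GT H)=\Theta_{\mc G^\vee\otimes\GT\OO}(H).\]
Let $W=\iota_{I+}(\mc W({}^\dag T^I))$ be as in Lemma \ref{log}. By the projection formula, $W\otimes\DD E$ is a shift of $\iota_{I+}(\mc W({}^\dag T^I)\otimes\iota_I^!\DD E)$. This is overholonomic by induction, and it is supported on $T$. So $\Theta_W$ is representable, by (\ref{logff}) and (\ref{rep}).

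By Lemma \ref{log}, it remains to see that the $W$ with representable $\Theta_W$ are stable under cones. This is a standard argument on finitely presented functors. For such a cone $W$, the long exact sequence presents $\Theta_W$ as an extension of a kernel by a cokernel of morphisms of representable functors. By rotating triangles, such a kernel is also such a cokernel. Representable functors are projective, so $\Theta_W$ itself is the cokernel of the morphism induced by some $A_0\to A_1$.

Complete this morphism to a triangle $A'\to A_0\to A_1$. Then $\Theta_W$ embeds in $\Hom(A',-)$. Since $\Theta_W$ is cohomological, its generator in $\Theta_W(A_0)$ lifts to $\Theta_W(A')$, and this lift defines a retraction of the embedding. Idempotents split in a triangulated category with a bounded t-structure \cite{LC}. So $\Theta_W$ is representable.
\medskip

\noindent\textbf{2)} Let $A$ represent the functor of 1), and complete the universal morphism to a triangle
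\[J\to P\to A\xrightarrow{+1}.\]
Then $\Hom(J,\GT H)=0$ for all $H$, and $J\dT=P$. Tensor product with an overconvergent isocrystal preserves coherence over $\Lambda'_\bullet$ \cite{Ca4}. So Lemma \ref{compact} shows that $J$ is coherent, and hence so is $P$. For the same reason, $P':=\mc G^\vee\dT\otimes\DD E$ is coherent.

Duality commutes with extension of scalars, so $(\DD J)\dT$ is the dual of $P$ over $\Lambda'_\bullet$, which is $P'$. Thus $\GT\DD J$ is coherent. The morphism $\GT\DD J\to\DD J$ is dual to a morphism from $J$ to a coherent complex supported on $T$, so it is zero. Applying $\GT$ to it, we find $\GT\DD J=0$. Hence $\DD J\cong P'$, and we have a triangle
\begin{equation}\label{dualtri}
\DD A\to\DD P\to P'\xrightarrow{+1},\qquad\text{with $\DD A$ overholonomic}.
\end{equation}

\noindent\textbf{3)} Recall the definition \cite[3.1]{Ca1}. A complex $P$ is $0$-overholonomic if $(g^!P)({}^\dag T')$ is coherent for every smooth $g\colon\mc X'\to\mc X$ and every divisor $T'$ of the special fiber of $\mc X'$. It is $(n+1)$-overholonomic if it is $n$-overholonomic and the duals of all these complexes are $n$-overholonomic. These conditions are local and stable under cones.

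The complexes which are locally of the form $P$, with at most $r$ logarithmic coordinates, are stable under $g^!$, under $({}^\dag T')$ and under base change. By 2), they are all $0$-overholonomic. If they are all $n$-overholonomic, then so are their duals by (\ref{dualtri}), and so they are all $(n+1)$-overholonomic. This proves the proposition.
\end{proof}

\begin{thm}\label{tensor}
Let $X$ be a variety, $F\in\DF(X)$ and $E\in D(X)$. Then $F\tot E\in D(X)$.
\end{thm}
\begin{proof}
We use induction on the dimension of the support of $F$. By \cite[1.7]{AC2}, we may assume that $F$ is a module admitting a Frobenius structure. By the localization triangle and the projection formula, we may replace $X$ by any dense open subset of the support. So we may assume that $X$ is smooth, affine and connected, and that $F$ is an overconvergent $F$-isocrystal.

By the semistable reduction theorem \cite{Ke2}, there are a smooth projective variety $\overline Y$, a strict normal crossing divisor $T\subset\overline Y$, and a proper surjective generically \'etale morphism $\pi\colon\overline Y\setminus T\to X$, such that $\pi^*F$ extends to a convergent log-isocrystal $\mc G$ on $(\overline Y,T)$ with nilpotent residues. Shrink $X$ so that $\pi$ induces a finite \'etale morphism $Y\to X$, and let $v\colon Y\to\overline Y$ be the open immersion.

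Then $F$ is a direct factor of $\pi_+\pi^!F$, so $F\tot E$ is a direct factor of $\pi_+(\pi^!F\tot\pi^!E)$. The complex $\pi^!F\tot\pi^!E$ is the restriction to $Y$ of
\[\mc G\dT\tot v_+\pi^!E.\]
So it suffices to show that this last complex is overholonomic.

The question is local on a proper smooth formal scheme containing $\overline Y$. Locally, $(\overline Y,T)$ lifts to a closed formal subscheme $\iota\colon\mc X\to\mc P$ with coordinates as in \ref{setup}. By the projection formula, our complex is then $\iota_+(\mc G\dT\otimes E')$ for an overholonomic complex $E'$ on $\mc X$. It is overholonomic by Proposition \ref{local}.
\end{proof}

\end{document}
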